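\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bw}{\mathsf{\Lambda}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\title[Resolving a general principal symmetric ideal]{A short proof of the structure theorem\\ for general principal symmetric ideals}
\author{Claude}
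\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harada, Seceleanu and \c{S}ega determined the minimal free resolution of the ideal generated by the permutations of a general form of degree $d$ in sufficiently many variables. We give a short proof of their theorem. It rests on two elementary statements, each obtained by subtracting from a polynomial its image under a transposition. The proof uses neither inverse systems nor Kostka numbers, and it applies in the optimal range for the number of variables found by Walker.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s:intro}

Let $\kk$ be a field of characteristic zero, and let the symmetric group $\sym_n$ act on $R=\kk[x_1,\ldots,x_n]$ by permuting the variables. A form $f\in R_d$ determines the \emph{principal symmetric ideal}
\[
(f)_{\sym_n}=(\sigma f:\sigma\in\sym_n).
\]
A property holds for a \emph{general} such ideal if it holds for all $f$ in some nonempty Zariski open subset of the projective space of forms of degree $d$.

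Kretschmer \cite{Kre} showed that the quotient by a general principal symmetric ideal is artinian. Harada, Seceleanu and \c{S}ega \cite[Theorem 8.4]{HSS} then found its minimal free resolution for $n\gg0$, and Walker \cite{Wa} proved that, for $n>d$, their description is valid exactly when $n$ satisfies the bound below. The purpose of this paper is to give a simpler proof of the theorem of \cite{HSS}, in the whole of this range.

Write $P(i)$ for the number of partitions of $i$, with $P(0)=1$, and $\Sp_\mu$ for the Specht module of a partition $\mu\vdash n$. The betti table of an $R$-module $A$ has $\dim_\kk\Tor^R_i(A,\kk)_j$ in column $i$ and row $j-i$.

\begin{mainthm}
Let $d\ge2$ and $n\ge 1+\sum_{i=0}^{d-1}P(i)$. Let $I$ be a general principal symmetric ideal of $R$ generated in degree $d$, and set $A=R/I$ and
\begin{gather*}
a=P(d)-1,\qquad \ell=P(d)-P(d-1)-1,\qquad b=\dim_\kk R_{d-1}-an+\ell,\\
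u_{i+1}=\binom{n+d-1}{d+i}\binom{d+i-1}{i}-a\binom ni .
\end{gather*}
\begin{enumerate}[\quad\rm(1)]
\item One has $A_j=R_j$ for $j<d$, $\dim_\kk A_d=a$, and $A_j=0$ for $j>d$.
\item The betti table of $A$ is
\[
\begin{array}{r|cccccc}
 &0&1&\cdots&n-2&n-1&n\\ \hline
0&1&.&\cdots&.&.&.\\
d-1&.&u_1&\cdots&u_{n-2}&u_{n-1}&b\\
d&.&.&\cdots&.&\ell&a
\end{array}
\]
where the rows not shown are zero.
\item As representations of $\sym_n$, the entries of the table are $\Tor_0^R(A,\kk)\cong\Sp_{(n)}$,
\begin{gather*}
\Tor^R_{i+1}(A,\kk)_{i+d}\cong\bigoplus_{\mu\vdash n}\Sp_\mu^{\,c_i^\mu-\varepsilon_i^\mu}\qquad(0\le i\le n-1),\\
\Tor^R_{n-1}(A,\kk)_{n-1+d}\cong\Sp_{(1^n)}^{\,\ell},\qquad
\Tor^R_{n}(A,\kk)_{n+d}\cong\Sp_{(1^n)}^{\,a}.
\end{gather*}
Here $c_i^\mu$ is the plethysm coefficient \eqref{e:pleth}, and
\[
\varepsilon_i^\mu=\begin{cases}
a&\text{if $i\le n-2$ and $\mu=(n-i,1^i)$, or $i\ge1$ and $\mu=(n-i+1,1^{i-1})$,}\\
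a-\ell&\text{if $i=n-1$ and $\mu=(1^n)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Moreover, $A$ is Golod if $d>2$, and it is Gorenstein and Koszul if $d=2$. In both cases the finitely generated graded $A$-modules have rational Poincar\'e series with a common denominator.
\end{mainthm}

This statement corrects some misprints in \cite{HSS}; see Remark~\ref{r:misprints}.

The proof in \cite{HSS} passes to the Macaulay inverse system. It develops an equivariant duality for $\Tor$ and a theory of narrow and extremely narrow algebras, builds a special generator out of admissible binomials, and finds the linear relations on the inverse system by solving a parametric system of equations indexed by partitions. Seceleanu and \c{S}ega \cite{SS} extend the theorem to several orbits of forms, again through inverse systems and extremely narrow algebras. Walker \cite{Wa} replaces the special generator by an existence argument, based on an inequality for Kostka numbers, and relies on \cite{HSS} for the homological part.

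We work in $A$ itself, and need two statements. Proposition~\ref{p:example} exhibits a sum of $\sum_{i<d}P(i)$ monomials whose orbit generates all differences $h-\sigma h$ of degree $d$. It follows that $\sym_n$ acts trivially on $A_d$ for general $f$. Lemma~\ref{l:key} then shows that for each $\alpha\in A_d$ there is an element whose products with two chosen variables are $\alpha$ and $-\alpha$, and which the other variables annihilate. With these elements the Koszul homology of $A$ can be read off directly.

Several ideas are taken from the earlier work. Combining one example with semicontinuity, isolating a summand of the example by a permutation, and comparing with the resolution of $(x_1,\ldots,x_n)^d$ all come from \cite[Lemma 5.1, Proposition 6.12, Theorem 4.9]{HSS}. Lemma~\ref{l:key} is a dual counterpart of \cite[Proposition 7.7, Corollary 7.16(2)]{HSS}, where a transposition is also used. The Reynolds operator and multiplication by $x_1+\cdots+x_n$ on symmetric polynomials appear in \cite{SS}, and the bound on $n$ is Walker's. What is new is the generator in Construction~\ref{c:f} and the direct argument of Section~\ref{s:trivial}. No result of \cite{HSS,SS,Wa} is used in the proof.

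Section~\ref{s:prelim} records standard facts. Section~\ref{s:trivial} computes the Koszul homology when the action on $A_d$ is trivial, and Section~\ref{s:example} constructs the example. The two are combined in Section~\ref{s:main}.

\section{Representations and Koszul homology}
\label{s:prelim}

From now on $d\ge2$ and $n>d$; in particular $n\ge3$. The bound in the Main Theorem implies $n>d$, since $P(i)\ge1$ for all $i$. Set
\[
V=R_1,\qquad e=x_1+\cdots+x_n,\qquad N=\operatorname{span}_\kk\{h-\sigma h: h\in R_d,\ \sigma\in\sym_n\}.
\]
We write $\sgn=\Sp_{(1^n)}$ for the sign representation.

\subsection{The Koszul complex}
For a symmetric homogeneous ideal $I$ and $A=R/I$, the module $\Tor^R_i(A,\kk)$ is the $i$th homology of the Koszul complex $K(A)=\bw^\bullet V\otimes_\kk A$. Its differential
\[
\partial(v_1\wedge\cdots\wedge v_i\otimes g)=\sum_{k=1}^i(-1)^{k-1}v_1\wedge\cdots\wedge\widehat{v_k}\wedge\cdots\wedge v_i\otimes v_kg
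\]
commutes with $\sym_n$, and this gives the action on $\Tor$. The $i$th term of the equivariant minimal free resolution of $A$ is $\Tor_i^R(A,\kk)\otimes_\kk R$. The complex $K(R)$ is exact in every positive internal degree. We put
\[
L_i=\operatorname{im}\bigl(\partial\colon\bw^{i+1}V\otimes R_{d-1}\to\bw^iV\otimes R_d\bigr).
\]

\begin{fact}\label{f:rep}
The following are classical.
\begin{enumerate}[\quad\rm(1)]
\item $\bw^0V$ is trivial, $\bw^nV\cong\sgn$, and $\bw^iV\cong\Sp_{(n-i,1^i)}\oplus\Sp_{(n-i+1,1^{i-1})}$ for $0<i<n$; see \cite[Exercise 4.6]{FH}.
\item For $0\le i<n$, the space $L_i$ is the Schur module of $V$ of shape $(d,1^i)$, and has dimension $\binom{n+d-1}{d+i}\binom{d+i-1}{i}$; see \cite{BE} and \cite[\S6.1]{FH}.
\item By Littlewood's formula (\cite{Li}, \cite[Exercise 7.74]{St}), the multiplicity of $\Sp_\mu$ in this Schur module is
\begin{equation}\label{e:pleth}
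c_i^\mu=\bigl\langle s_{(d,1^i)},\,s_\mu[1+h_1+h_2+\cdots]\bigr\rangle,
\end{equation}
in the usual notation for Schur functions, complete symmetric functions, plethysm and the Hall inner product.
\end{enumerate}
\end{fact}

\subsection{Poincar\'e series}
The next fact is needed only for the last two sentences of the Main Theorem. The Poincar\'e series of an $A$-module $M$ is $P^A_M(t)=\sum_i\dim_\kk\Tor_i^A(M,\kk)\,t^i$.

\begin{fact}\label{f:poincare}
Let $A=R/I$ be artinian, with $I\subseteq(x_1,\ldots,x_n)^2$ homogeneous, and let $M$ be any finitely generated graded $A$-module.
\begin{enumerate}[\quad\rm(1)]
\item If a basis of $H_{\ge1}(K(A))$ is represented by cycles $z_j$ with $z_jz_k=0$ in $K(A)$ for all $j,k$, then $A$ is Golod; see \cite{Go} or \cite[\S5.2]{Av}.
\item If $A$ is Golod, then $\bigl(1-\sum_{i\ge1}\dim_\kk\Tor_i^R(A,\kk)\,t^{i+1}\bigr)P^A_M(t)$ is a polynomial; see \cite{GG} or \cite[\S5.3]{Av}.
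\item Suppose that, after an extension of $\kk$, there is a nonzero $z\in A_1$ with $z^2=0$ and $zA_1=A_2$. Then $A$ is Koszul and $(1-nt+(\dim_\kk A_2)t^2)P^A_M(t)$ is a polynomial \cite[Theorem 1.1]{AIS}.
\end{enumerate}
\end{fact}

\section{Algebras with trivial action in degree $d$}
\label{s:trivial}

In this section we fix $f\in R_d$ with $f(1,\ldots,1)\ne0$, let $I$ be the ideal generated by $N$ and $f$, and set $A=R/I$. Since $N\subseteq I$, the ideal $I$ is symmetric and $\sym_n$ acts trivially on $A_d$. Also $A_j=R_j$ for $j<d$.

\begin{lem}\label{l:key}
For each $\alpha\in A_d$ and each pair of indices $p\ne q$ there is $g\in A_{d-1}$ with
\[
x_pg=\alpha,\qquad x_qg=-\alpha,\qquad x_kg=0\quad\text{for }k\ne p,q.
\]
\end{lem}

\begin{proof}
The differences $x_i-x_j$ generate the homogeneous ideal of the point $(1:\cdots:1)$. In degree $d$ this ideal is a hyperplane of $R_d$ that does not contain $f$. Hence $A_d=\sum_{i\ne j}(x_i-x_j)A_{d-1}$. The group permutes these summands transitively and acts trivially on $A_d$, so they all coincide. Thus $\alpha=(x_p-x_q)h$ for some $h\in A_{d-1}$.

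Let $\tau=(p\ q)$ and $g=h-\tau h$. For every $k$ we have $x_k\cdot\tau h=\tau(x_{\tau(k)}h)=x_{\tau(k)}h$ in $A_d$. Therefore $x_kg=(x_k-x_{\tau(k)})h$, which is the assertion.
\end{proof}

\begin{thm}\label{t:tor}
One has $A_{d+1}=0$. Apart from $\Tor_0^R(A,\kk)_0=\kk$, all nonzero graded components of $\Tor^R(A,\kk)$ occur in equivariant exact sequences
\begin{equation}\label{e:four}
0\to\Tor^R_{i+1}(A,\kk)_{i+d}\to L_i\to\bw^iV\otimes A_d\to\Tor^R_i(A,\kk)_{i+d}\to0\qquad(0\le i\le n),
\end{equation}
and
\begin{equation}\label{e:top}
\Tor^R_i(A,\kk)_{i+d}\cong\begin{cases}
0&\text{if }i\le n-2,\\
\sgn\otimes\,(A_d/eA_{d-1})&\text{if }i=n-1,\\
\sgn\otimes\,A_d&\text{if }i=n.
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
Given $\alpha\in A_d$ and an index $k$, choose distinct $p,q$ different from $k$, and take $g$ as in Lemma~\ref{l:key}. Then $x_k\alpha=x_p(x_kg)=0$. Hence $A_{d+1}=0$.

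The complex $K(A)$ agrees with $K(R)$ in internal degrees below $d$, and vanishes in internal degrees above $n+d$. In internal degree $i+d$, with $0\le i\le n$, it is
\[
\cdots\to\bw^{i+2}V\otimes R_{d-2}\to\bw^{i+1}V\otimes R_{d-1}\xrightarrow{\ \partial\ }\bw^iV\otimes A_d\to0.
\]
Except for its last term, this is part of an exact strand of $K(R)$. So it has homology only at the last two terms, and the cokernel of the map into $\bw^{i+1}V\otimes R_{d-1}$ is $L_i$. This gives \eqref{e:four}. It remains to compute $\coker\partial=\Tor_i^R(A,\kk)_{i+d}$.

Let $i\le n-2$, let $\omega$ be a wedge product of $i$ distinct variables, and let $\alpha\in A_d$. Choose two variables $x_p,x_q$ absent from $\omega$, and take $g$ as in Lemma~\ref{l:key}. Every variable of $\omega$ annihilates $g$, so $\partial(x_p\wedge\omega\otimes g)=\omega\otimes\alpha$. Thus $\partial$ is onto.

Let $i=n-1$. Put $\omega=x_1\wedge\cdots\wedge x_n$, and let $\omega_k$ be $(-1)^{k-1}$ times the same product with $x_k$ omitted. Then $\partial(\omega\otimes g)=\sum_k\omega_k\otimes x_kg$. Since $x_k\wedge\omega_k=\omega$, we have $\sigma\omega_k=\sgn(\sigma)\,\omega_{\sigma(k)}$. Hence
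\[
\bw^{n-1}V\otimes A_d\to\sgn\otimes\,A_d,\qquad \sum_k\omega_k\otimes\alpha_k\mapsto\sum_k\alpha_k,
\]
is an equivariant surjection. Its kernel is spanned by the elements $(\omega_p-\omega_q)\otimes\alpha$, which lie in the image of $\partial$ by Lemma~\ref{l:key}. It sends $\partial(\omega\otimes g)$ to $eg$. Therefore $\coker\partial\cong\sgn\otimes\,(A_d/eA_{d-1})$.

For $i=n$ the source of $\partial$ is zero, and $\bw^nV\cong\sgn$.
\end{proof}

\section{An explicit generator in degree $d$}
\label{s:example}

Set $w=\sum_{i=0}^{d-1}P(i)$ and assume $n\ge w+1$. For a partition $\lambda$ with $r$ parts, write $x^\lambda=x_1^{\lambda_1}\cdots x_r^{\lambda_r}$.

\begin{constr}\label{c:f}
List the partitions of the integers $0,1,\ldots,d-1$ as $\lambda^1,\ldots,\lambda^w$, in such a way that their numbers of parts satisfy $r_1\le\cdots\le r_w$. Each of $0,1,\ldots,d-1$ occurs among the $r_j$, so $r_j<j$ for all $j$. Define
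\[
m_j=x^{\lambda^j}x_j^{\,d-|\lambda^j|}\qquad\text{and}\qquad f_0=m_1+\cdots+m_w.
\]
The monomial $m_j$ has degree $d$ and involves exactly the $r_j+1$ variables $x_1,\ldots,x_{r_j},x_j$. No $m_j$ involves $x_n$.
\end{constr}

\begin{prop}\label{p:example}
The differences $f_0-\sigma f_0$, for $\sigma\in\sym_n$, span $N$.
\end{prop}

\begin{proof}
Let $M\subseteq N$ be their span. It is stable under $\sym_n$, since $\pi(f_0-\sigma f_0)=(f_0-\pi\sigma f_0)-(f_0-\pi f_0)$. Let $N_r$ be the span of the differences $m-\sigma m$, where $m$ is a monomial of degree $d$ involving exactly $r+1$ variables. Then $N=N_0+\cdots+N_{d-1}$. Put $\tau_j=(j\ n)$ and
\[
\delta_j=m_j-\tau_jm_j=\bigl(x_j^{\,d-|\lambda^j|}-x_n^{\,d-|\lambda^j|}\bigr)x^{\lambda^j}.
\]

We first check that $N_r$ is spanned by the orbits of the $\delta_j$ with $r_j=r$. Call a \emph{move} the replacement of one variable of a monomial by a variable absent from it. A transposition $(p\ q)$ acts on a monomial of degree $d$ trivially if neither $x_p$ nor $x_q$ occurs, and by a move if just one occurs. If both occur, it acts by the three moves $p\to k$, $q\to p$, $k\to q$, where $x_k$ is an absent variable; there is one because $n>d$. Transpositions generate $\sym_n$, so by telescoping $N_r$ is spanned by the differences produced by single moves. Such a difference is $(x_p^c-x_q^c)m'$, where $c\ge1$ and $m'$ is a monomial of degree $d-c$ involving exactly $r$ variables, none of them $x_p$ or $x_q$. The exponents of $m'$ form one of the partitions $\lambda^j$ with $r_j=r$, and the difference lies in the orbit of $\delta_j$.

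We now prove $N_r\subseteq M$ by descending induction on $r\le d-1$. Suppose $N_t\subseteq M$ for all $t$ with $r<t\le d-1$, and let $r_j=r$. For $i\ne j$, the transposition $\tau_j$ fixes $m_i$ unless $x_j$ occurs in $m_i$. If it does occur, then $r_i\ge j>r$, so $m_i-\tau_jm_i\in N_{r_i}\subseteq M$. Hence
\[
\delta_j=(f_0-\tau_jf_0)-\sum_{i\ne j}(m_i-\tau_jm_i)\in M.
\]
As $M$ is stable under $\sym_n$, it contains $N_r$.
\end{proof}

\section{The main theorem, and the cubic case}
\label{s:main}

\subsection{Proof of the Main Theorem}
Let $R'$ be the ring of symmetric polynomials, and let $\rho=\frac1{n!}\sum_\sigma\sigma\colon R\to R'$ be the Reynolds operator. It is $R'$-linear and onto, and its kernel in degree $d$ is $N$. Since $n>d$, we have $\dim_\kk R'_d=P(d)$ and $\dim_\kk eR'_{d-1}=P(d-1)$. Consider three conditions on $f\in R_d$:
\begin{enumerate}[\quad\rm(i)]
\item the differences $f-\sigma f$ span $N$;
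\item $f(1,\ldots,1)\ne0$;
\item $\rho(f)\notin eR'_{d-1}$.
\end{enumerate}
Condition (i) says that a matrix with entries linear in $f$ has its largest possible rank $\dim_\kk N$. It is therefore open, and it holds for $f_0$ by Proposition~\ref{p:example}. Conditions (ii) and (iii) each exclude a proper linear subspace; for (iii) this is because $P(d-1)<P(d)$ when $d\ge2$. As $\kk$ is infinite, the three conditions define a nonempty Zariski open set of the projective space. Fix $f$ in this set, and let $I=(f)_{\sym_n}$ and $A=R/I$.

By (i) the ideal $I$ is generated by $N$ and $f$, so by (ii) Theorem~\ref{t:tor} applies. The operator $\rho$ induces isomorphisms
\[
A_d\cong R'_d/\kk\rho(f)\qquad\text{and}\qquad A_d/eA_{d-1}\cong R'_d/\bigl(eR'_{d-1}+\kk\rho(f)\bigr).
\]
By (iii), these trivial representations have dimensions $a$ and $\ell$. Since $A_{d+1}=0$, part (1) follows.

Now \eqref{e:top} gives row $d$ of the betti table, with its $\sym_n$-structure. For row $d-1$, the sequence \eqref{e:four} gives, in the representation ring of $\sym_n$,
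\[
\bigl[\Tor^R_{i+1}(A,\kk)_{i+d}\bigr]=[L_i]-a\,[\bw^iV]+
\begin{cases}0&\text{if }0\le i\le n-2,\\ \ell\,[\sgn]&\text{if }i=n-1.\end{cases}
\]
By Fact~\ref{f:rep}, the dimension of the right side is $u_{i+1}$ for $i\le n-2$ and $b$ for $i=n-1$, and the multiplicity of $\Sp_\mu$ in it is $c_i^\mu-\varepsilon_i^\mu$. By Theorem~\ref{t:tor} there are no other entries besides $\Tor_0^R(A,\kk)_0=\kk$. This proves (2) and (3).

Let $d>2$. By (2), a basis of $H_{\ge1}(K(A))$ is represented by cycles with coefficients in $A_{d-1}$ or $A_d$. Any product of two of them is zero, because $2(d-1)>d$. So $A$ is Golod, and the Poincar\'e series have a common denominator, by Fact~\ref{f:poincare}(1) and (2).

Let $d=2$. Then $a=1$ and $\ell=b=0$, so the last betti number is $1$ and $A$ is Gorenstein. The pairing $A_1\times A_1\to A_2\cong\kk$ is therefore nondegenerate. Over the algebraic closure of $\kk$ it has an isotropic vector $z\ne0$, and then $z^2=0$ and $zA_1=A_2$. By Fact~\ref{f:poincare}(3), $A$ is Koszul and $1-nt+t^2$ is a common denominator. \qed

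\subsection{Cubics, and the printed formulas}

\begin{ex}\label{ex:cubic}
For $d=3$ the bound is $n\ge5$. Listing the partitions as $(),(1),(2),(1,1)$ gives
\[
f_0=x_1^3+x_1x_2^2+x_1^2x_3+x_1x_2x_4 .
\]
For $n=5$ the Main Theorem gives $(u_1,u_2,u_3,u_4)=(33,95,106,50)$, $b=5$, $\ell=0$ and $a=2$. These agree with the computer calculation reported in \cite[Example 8.6]{HSS}.
\end{ex}

\begin{rem}\label{r:misprints}
Our value of $b$ equals $\dim_\kk R_{d-1}-(P(d)-1)(n-1)-P(d-1)$. In the arXiv version of \cite[Theorem 8.4]{HSS} the last term has a plus sign, which would give $b=2$ in the Gorenstein case $d=2$, and $b=9$ in Example~\ref{ex:cubic}. The value proved here is the one in \cite[Lemma 4.5(1)]{HSS} and \cite[Theorem B]{SS}. Similarly, in \cite[Theorem 8.3]{HSS} the shape $(d,1^i)$ should be attached to $\Tor^R_{i+1}(A,\kk)$ rather than $\Tor^R_i(A,\kk)$, and the multiplicity of the sign representation in $\Tor^R_n(A,\kk)_{n-1+d}$ should be $c_{n-1}^{(1^n)}-P(d-1)$. Part (3) above is what the exact sequences in the proof of that theorem yield.
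\end{rem}

\end{document}
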